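\documentclass[oneside,a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Bs}{B^{\mathrm{sim}}}

\title{\large\textbf{A LOWER BOUND OF THE EXPECTED ORDER FOR THE NUMBER OF ABELIAN VARIETIES OVER $\F_q$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
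\maketitle

\begin{abstract}
We prove that there are more than $q^{g(g+1)/2}$ isomorphism classes of simple abelian varieties of dimension $g$ over $\F_q$, for all but finitely many pairs $(q,g)$. This improves the bound $p^{\frac12 g^2(1+o(1))}$ obtained by Lee for a fixed prime field: the loss in the exponent is removed, and the result is uniform over all finite fields. The main step is an unconditional lower bound for the mean of $L(1,\chi)$ over a family of CM-fields of growing degree.
\end{abstract}

\section{Introduction}

Let $q$ be a power of a prime $p$. Write $B(q,g)$ for the number of isomorphism classes of unpolarized abelian varieties of dimension $g$ over $\F_q$, and $\Bs(q,g)$ for the number of $\F_q$-simple ones. These varieties fall into $q^{\frac14g^2(1+o(1))}$ isogeny classes as $g\to\infty$ \cite{DH98,LT18}, so the difficulty lies in the sizes of the classes. Lipnowski and Tsimerman \cite{LT18} showed that $\log B(p,g)=O_p(g^2)$. Lee \cite{Lee20} sharpened their estimate to $B(p,g)\le p^{\frac{45}{4}g^2(1+o(1))}$ and gave the following lower bound, which is the best we know of in the literature.

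\begin{theorem}\label{thm11}
(\cite{Lee20}, Theorem 1.2) For a fixed prime $p$ and $g\to\infty$,
$$B(p,g)\ge \Bs(p,g)\ge p^{\frac12g^2(1+o(1))}.$$
\end{theorem}

The natural benchmark is $q^{g(g+1)/2}$, since the moduli space $\mathcal A_g$ has dimension $g(g+1)/2$. Theorem \ref{thm11} reaches it only up to a factor $p^{o(g^2)}$. Counting points of $\mathcal A_g$ does not close this gap when $g$ is large, because one variety can carry a huge number of principal polarizations \cite{LT18}. We show that the benchmark itself is a lower bound.

For a maximal ideal $\m$ of $\Z[x]$, let $N\m:=|\Z[x]/\m|$, and let $1+\chi(\m)$ be the number of roots $z\in\Z[x]/\m$ of $z^2-xz+q$.

\begin{theorem}\label{thm12}
(Theorem \ref{thm51})
\begin{enumerate}[label=(\alph*)]
\item For all but finitely many pairs $(q,g)$,
$$B(q,g)\ge\Bs(q,g)>q^{g(g+1)/2}.$$
\item For a fixed $q$ and $g\to\infty$, we have $\Bs(q,g)\ge (C_q-o(1))\,q^{g(g+1)/2}$, where
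$$C_q:=2\,\Theta_q\Bigl(1-\frac1p\Bigr)\prod_{\m}\Bigl(1+\frac{\chi(\m)}{N\m\,(N\m-\chi(\m))}\Bigr).$$
The product is ordered by $N\m$. The constant $\Theta_q$ is the theta series of Lemma \ref{lem32}, and $|\Theta_q-1|<10^{-16}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $B(p,1)=2p+O(1)$, statement (a) cannot be improved by a factor larger than $2$. We expect that $q^{g(g+1)/2}$ is also the true order of $\Bs(q,g)$ for each fixed $q$. Indeed, the main factor discarded in the proof is the class number of a totally real order of degree $g$, which is usually $1$ according to heuristics of Cohen--Lenstra type. We do not prove a matching upper bound. By Corollary \ref{cor52}, such a bound would give infinitely many number fields of bounded class number, whose existence is a well-known open problem. The constant $C_q$ counts only ordinary varieties with the smallest possible endomorphism ring and is not claimed to be optimal.
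\end{remark}

We keep Lee's starting point, which is to bound an isogeny class from below by the relative class number of the order generated by Frobenius and Verschiebung. In Section \ref{Sec2} this number is bounded below by $2w(f)L_f(1)$, where $f$ is the real Weil polynomial and $w(f)$ is an archimedean weight. The weights are summed in Section \ref{Sec3}, the $L$-values are averaged in Section \ref{Sec4}, and Section \ref{Sec5} combines the two. The link between $w(f)$ and the eigenvalue density of $\mathrm{USp}(2g)$ is known from \cite{AAGG23,How20}; see also \cite{MYAG26} for counts of polarized varieties in fixed dimension. For growing $g$ we need three further ingredients.

\begin{enumerate}[label=(\roman*)]
\item (Proposition \ref{prop34}) A local limit theorem for the first $g^{1/10}$ traces on $\mathrm{USp}(2g)$. The change of variables in its proof follows an idea of Johansson \cite{Joh97}.
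\item (Proposition \ref{prop41}) An estimate for the mean number of roots of $f$ to moduli almost as large as the number of polynomials. It uses Hal\'asz's level set argument \cite{Hal77}. Relating such means to Dedekind zeta functions is an idea of Breuillard and Varj\'u \cite{BV19}.
\item (Proposition \ref{prop43}) A positivity argument which controls all larger primes without any information on zeros inside the critical strip. It replaces the inequality of Stark \cite{Sta74} used by Lee. The passage from primes to limiting measures is in the spirit of \cite{GS01}.
\end{enumerate}

\section{Isogeny classes and class numbers}\label{Sec2}

\subsection{Definitions and notations}

\begin{itemize}
\item Let $\tau_0:=1$, and for $j\ge1$ define the monic polynomial $\tau_j\in\Z[x]$ by $\tau_j(z+q/z)=z^j+(q/z)^j$. Then $|\tau_j|\le 2q^{j/2}$ on $[-2\sqrt q,2\sqrt q]$. We identify $f=\tau_g+\sum_{k=1}^g a_k\tau_{g-k}$ with $(a_1,\dots,a_g)\in\R^g$. The integral polynomials correspond to $\Z^g$.

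\item Let $\mathcal W\subset\R^g$ be the set of $f$ with $g$ distinct roots in $(-2\sqrt q,2\sqrt q)$. We write the roots as $\sqrt q\,x_i$, with $x_i=2\cos\theta_i$ and $0<\theta_i<\pi$, and put
$$w(f):=\frac{q^{g(g+1)/4}}{(2\pi)^g}\prod_{i<j}|x_i-x_j|\prod_i\sqrt{4-x_i^2},\qquad S_k(f):=\sum_i2\cos k\theta_i .$$

\item For an irreducible $f\in\mathcal W\cap\Z^g$ with a root $\alpha$, let $\varpi$ be a root of $z^2-\alpha z+q$. Then $E:=\Q(\varpi)$ is a CM-field with maximal real subfield $E^+:=\Q(\alpha)$. Put $R_f^+:=\Z[\alpha]$ and $R_f:=R_f^+[\varpi]=\Z[\varpi,\overline\varpi]$. The order of the Picard group of an order $\mathcal O$ is $h(\mathcal O)$. We call $f$ \emph{admissible} if moreover $p\nmid f(0)$.

\item The letter $\ell$ denotes a prime. For $f\in\Z^g$, let $r_\ell$ be the number of roots $a\in\F_\ell$ of $f$, and let $b_\ell$ be the sum of $\chi((\ell,x-a))$ over these roots. Let $\beta_\ell$ be the mean of $\chi((\ell,x-a))$ over all $a\in\F_\ell$. For $\ell\ne p$, the equation $z^2-az+q=0$ has $\ell^d-1$ solutions $(a,z)\in\F_{\ell^d}^2$, so $\beta_\ell=-1/\ell$. Above $p$ we have $\chi=1$, except that $\chi((p,x))=0$. Thus $\beta_p=1-1/p$.

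\item Put $T:=\frac14g(g+1)\log q$. Asymptotic notation refers to a sequence of pairs $(q,g)$ with $T\to\infty$, and statements are made for its sufficiently late terms. The sequence is of one of two types, with parameters $K$ and $\Delta$ as follows.
\begin{center}
\begin{tabular}{llll}
Type I: & $g\to\infty$, $q$ arbitrary, & $K:=\lfloor g^{1/10}\rfloor$, & $\Delta:=\exp(-K^{9/10})$;\\
Type II: & $g$ constant, $q\to\infty$, & $K:=0$, & $\Delta:=1/\log q$.
\end{tabular}
\end{center}
In type II the implied constants may depend on $g$. For $K<k\le g$ put $n_k:=\lceil\Delta^4q^{k/2}\rceil$. In both types,
\begin{equation}\label{par}
g\ll T^{1/2},\qquad g^2\Delta\to0,\qquad n_k\ge T^{30},\qquad \sum_{K<k\le g}\log n_k=(1+o(1))T.
\end{equation}
\end{itemize}

\subsection{Relative class number of $R_f$}

The zeta function of an order $\mathcal O$ is the product $\zeta_{\mathcal O}(s):=\prod_{\mathfrak p}(1-|\mathcal O/\mathfrak p|^{-s})^{-1}$ over its maximal ideals. For an irreducible $f\in\mathcal W\cap\Z^g$, define
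$$L_f(s):=\frac{\zeta_{R_f}(s)}{\zeta_{R_f^+}(s)}=\prod_{\m\ni f}\bigl(1-\chi(\m)N\m^{-s}\bigr)^{-1}.$$
At the primes not dividing $\disc R_f$, it has the same Euler factors as the entire function $L(s,E/E^+):=\zeta_E(s)/\zeta_{E^+}(s)$.

We have $|\disc R_f|=(\disc R_f^+)^2N_{E^+/\Q}(4q-\alpha^2)$. With Hadamard's inequality this gives
\begin{equation}\label{Df}
D_f:=\frac{|\disc R_f|}{\disc R_f^+}=(2\pi)^{2g}w(f)^2=e^{2T}\det(2\sin j\theta_i)_{i,j\le g}^2\le(4g)^ge^{2T}=e^{(2+o(1))T}.
\end{equation}
The relative discriminant of $E/E^+$ divides $\alpha^2-4q$, so $\disc E^+\le|\disc E|/\disc E^+\le D_f$.

\begin{proposition}\label{prop21}
We have $\Bs(q,g)\ge\sum_f h(R_f)$, where $f$ runs over the admissible polynomials. For each of them,
$$\frac{h(R_f)}{h(R_f^+)}\ge 2w(f)L_f(1).$$
\end{proposition}

\begin{proof}
By Deligne \cite{Del69}, the category of ordinary abelian varieties over $\F_q$ is equivalent to the category of pairs $(\Lambda,F)$ of the following kind. The group $\Lambda$ is free of finite rank, $F$ is a semisimple endomorphism whose eigenvalues have absolute value $\sqrt q$, half of the eigenvalues are $p$-adic units, and $qF^{-1}\Lambda\subset\Lambda$. The minimal polynomial of $\varpi$ is $z^gf(z+q/z)\equiv z^gf(z)\pmod p$. So for an admissible $f$, every invertible ideal of $R_f$ with $F=\varpi$ is such a pair, and it corresponds to a simple variety of dimension $g$. The pair determines $f$ and the ideal class. This proves the first claim.

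By \cite[Theorem 1.1]{JP20}, for an order $\mathcal O$ of signature $(r_1,r_2)$ the residue of $\zeta_{\mathcal O}$ at $1$ is
$$\frac{2^{r_1}(2\pi)^{r_2}h(\mathcal O)\Reg(\mathcal O)}{|\mathcal O^\times_{\mathrm{tors}}|\,|\disc\mathcal O|^{1/2}}.$$
The inclusion $(R_f^+)^\times\subset R_f^\times$ gives $\Reg(R_f)\le2^{g-1}\Reg(R_f^+)$, and $R_f$ has at least as many roots of unity as $R_f^+$. Hence $L_f(1)\le\frac12(2\pi)^gD_f^{-1/2}h(R_f)/h(R_f^+)$, and (\ref{Df}) gives the second claim.
\end{proof}

\section{Sum of the weights $w(f)$}\label{Sec3}

\subsection{Boxes and a theta series}

Call $f\in\mathcal W$ \emph{$\delta$-regular} if the numbers $-2,x_1,\dots,x_g,2$ are at least $\delta$ apart and $\prod_{j\ne i}|x_i-x_j|\ge\delta$ for every $i$. Let $\mathcal R$ be the set of $\Delta$-regular polynomials.

A \emph{box} is a subset of $\R^g$ of the form
$$\{a_k=m_k\ \text{ for }k\le K,\quad m_kn_k\le a_k<(m_k+1)n_k\ \text{ for }k>K\},\qquad m_1,\dots,m_g\in\Z.$$
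Distinct boxes are disjoint. The number of integral points in a box equals its $(g-K)$-dimensional volume. A box is \emph{good} if it meets $\mathcal R$.

\begin{lemma}\label{lem31}
A good box lies in $\mathcal W$, and $w$ is constant on it up to a factor $1+O(g^2\Delta)$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal R$ and $f_1$ lie in the same box. Then $|f-f_1|\le4g\Delta^4q^{g/2}$ on $[-2\sqrt q,2\sqrt q]$. At the two points $\sqrt q(x_i\pm\Delta^2)$, the values of $f$ have opposite signs and absolute value at least $\Delta^3(1-\Delta)^gq^{g/2}>4g\Delta^4q^{g/2}$. So $f_1$ has a root between them. Each of the $O(g^2)$ factors of $w$ therefore changes by a factor $1+O(\Delta)$.
\end{proof}

For $a\in\R^K$ define $s(a)=(s_1,\dots,s_K)$ by
$$1+a_1z+\dots+a_Kz^K\equiv\exp\Bigl(-\sum_{k\le K}q^{k/2}s_k\frac{z^k}{k}\Bigr)\pmod{z^{K+1}}.$$
Newton's identities show that $S(f):=(S_1(f),\dots,S_K(f))$ equals $s(a_1,\dots,a_K)$. The coordinate $s_k$ is $-kq^{-k/2}a_k$ plus a polynomial in $a_1,\dots,a_{k-1}$. Hence $a\mapsto s(a)$ is a diffeomorphism of $\R^K$ whose Jacobian has absolute value $J:=\prod_{k\le K}kq^{-k/2}$. Let $e_k:=1$ for even $k$ and $e_k:=0$ for odd $k$, and put
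$$\varphi(s):=\prod_{k\le K}\frac{e^{-(s_k+e_k)^2/2k}}{\sqrt{2\pi k}},\qquad
\Theta_{q,K}:=J\sum_{a\in\Z^K}\varphi(s(a)),\qquad
\mathcal D:=\Bigl\{s\in\R^K:\sum_k\frac{s_k^2}{k}\le K^{3/2}\Bigr\}.$$
In particular $\Theta_{q,0}=1$.

\begin{lemma}\label{lem32}
The limit $\Theta_q:=\lim_{K\to\infty}\Theta_{q,K}$ exists. The numbers $\Theta_{q,K}$ and $\Theta_q$ differ from $1$ by less than $10^{-16}$. For $K\ge1$, the terms with $s(a)\notin\mathcal D$ contribute $O(K^{-1/2})$ to $\Theta_{q,K}$.
\end{lemma}

\begin{proof}
Sum over $a_K,\dots,a_1$ in this order. As $a_k$ varies, $s_k$ runs over a progression of step $kq^{-k/2}\le\sqrt k$. By Poisson summation, the sum of the $k$-th Gaussian over it, multiplied by the step, differs from $1$ by at most
$$\epsilon_k:=2\sum_{n\ge1}e^{-2\pi^2n^22^k/k}.$$
Thus $|\Theta_{q,K}/\Theta_{q,K-1}-1|\le\epsilon_K$. Since $\sum_k\epsilon_k<3\cdot10^{-17}$, the first two claims follow. If a factor $s_k^2/k$ is inserted, the $k$-th normalized sum is still $O(1)$. Markov's inequality then gives the last claim.
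\end{proof}

\subsection{A local limit theorem}

Let $P$ be the measure $q^{-g(g+1)/2}w(f)\,da_1\cdots da_g$ on $\mathcal W$. In terms of the roots, taken in any order, it is
\begin{equation}\label{weyl}
\frac1{g!}\prod_{i<j}(x_i-x_j)^2\prod_i\frac{\sqrt{4-x_i^2}}{2\pi}\,dx_i .
\end{equation}
This is a probability measure, the eigenvalue distribution of $\mathrm{USp}(2g)$. Under it the $\theta_i$ form a determinantal process with kernel $\frac2\pi\sum_{j\le g}\sin j\theta\sin j\theta'$. Let $\mathcal G$ be the set of $g^{-10}$-regular $f$ with $\sum_{1\le k\le2K}S_k^2/k\le K^{3/2}$.

\begin{lemma}\label{lem33}
In type I, $P(\mathcal G)\to1$.
\end{lemma}

\begin{proof}
For $1\le k\le g$, the variable $S_k$ has mean $-e_k$ and variance $k$. This follows from the kernel and the identity $2\cos k\theta\sin j\theta=\sin(j+k)\theta+\sin(j-k)\theta$; compare \cite{DS94}. So the condition on the $S_k$ fails with probability $O(K^{-1/2})$.

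The one-point and two-point densities of the $\theta_i$ are at most $g$ and $g^2$. Outside a set of probability $O(1/g)$, the numbers $0,\theta_1,\dots,\theta_g,\pi$ are therefore at least $g^{-3}$ apart. Their cosines are then $\gg g^{-6}$ apart.

Finally, on the set where $\prod_{j<g}|x_g-x_j|<g^{-10}$, bound this product in (\ref{weyl}) and integrate using the case $g-1$. The set has probability at most $g^{-20}/g$. By symmetry the same holds for each of the $g$ indices.
\end{proof}

For $s=s(a_1,\dots,a_K)$ and a Borel set $\mathcal X\subset\mathcal W$, put
$$P_s(\mathcal X):=J^{-1}q^{-g(g+1)/2}\int 1_{\mathcal X}(f)\,w(f)\,da_{K+1}\cdots da_g .$$
Then $\int P_s(\mathcal X)\,ds=P(\mathcal X)$.

\begin{proposition}\label{prop34}
In type I, $P_s(\mathcal R)\ge(1-o(1))\varphi(s)$ uniformly for $s\in\mathcal D$.
\end{proposition}

\begin{proof}
It suffices to prove that, uniformly for $s,s'\in\mathcal D$,
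\begin{equation}\label{transport}
\varphi(s')P_s(\mathcal R)\ge(1-o(1))\,\varphi(s)P_{s'}(\mathcal G).
\end{equation}
Indeed, we can then integrate over $s'\in\mathcal D$ and apply Lemma \ref{lem33}. Put $t:=s-s'$. By the Cauchy--Schwarz inequality, $\sum_k|t_k|/k\le K^{4/5}$. We construct a flow which translates $S$ by $t$.

\medskip\noindent(1) \emph{The basic vector fields.} Define polynomials $\gamma_k$ by $\gamma_k(2\cos\theta)=2\cos k\theta$. For $1\le k\le K$ put
$$v_k:=\gamma_{k+1}-\gamma_{k-1},\qquad Y_k:=\sum_iv_k(x_i)\frac{\partial}{\partial x_i}.$$
Since $v_k(2\cos\theta)=-4\sin\theta\sin k\theta$, we have $v_k(\pm2)=0$ and
\begin{equation}\label{YS}
Y_kS_j=-j(S_{|j-k|}-S_{j+k}),\qquad |Y_kS_j|\le4gj,
\end{equation}
where $S_0=2g$. The series $\Gamma(x):=1+\sum_{k\ge1}\gamma_k(x)z^k=(1-z^2)/(1-xz+z^2)$ satisfies
$$(z^{-1}-z)(\Gamma(x)-\Gamma(y))=(x-y)\Gamma(x)\Gamma(y).$$
Comparing coefficients gives
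\begin{equation}\label{dd}
d_k(x,y):=\frac{v_k(x)-v_k(y)}{x-y}=\gamma_k(x)+\gamma_k(y)+\sum_{j=1}^{k-1}\gamma_j(x)\gamma_{k-j}(y).
\end{equation}
Also $-xv_k(x)/(4-x^2)=2\cos\theta\sin k\theta/\sin\theta$ is $2e_k$ plus a combination of $\gamma_1,\dots,\gamma_k$ with coefficients in $\{0,1,2\}$.

Let $\mathcal U\subset\mathcal W$ be the open set where $|S_j|<K^3$ for $1\le j\le2K$. On $\mathcal U$, the divergence of $Y_k$ with respect to $P$ is
\begin{equation}\label{div}
\dv Y_k=\sum_{i,j}d_k(x_i,x_j)-\sum_i\frac{x_iv_k(x_i)}{4-x_i^2}=2g(S_k+e_k)+O(K^7).
\end{equation}

\noindent(2) \emph{The translating field.} We use the $\ell^1$-norm on $\R^K$. On $\mathcal U$, the matrix $A:=(S_{|j-k|}-S_{j+k})_{j,k\le K}$ satisfies $\|A-2gI\|\le2K^4$. Put $c:=-A^{-1}(t_j/j)_j$ and $Y:=\sum_kc_kY_k$. Then $YS_j=t_j$ for $j\le K$ by (\ref{YS}), and
$$\sum_k\Bigl|c_k+\frac{t_k}{2gk}\Bigr|\ll\frac{K^5}{g^2},\qquad\|c\|\le\frac{K^{4/5}}g,\qquad\|Y_kc\|=\|A^{-1}(Y_kA)c\|\ll\frac{K^3}g .$$
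Together with (\ref{div}) this gives
\begin{equation}\label{divY}
\dv Y=-\sum_k\frac{t_k(S_k+e_k)}k+O(K^8/g)=Y\log\varphi(S)+o(1).
\end{equation}

\noindent(3) \emph{The flow.} On $\mathcal U$ we have $|YS_j|\le8K^2$ for $j\le2K$. Since $|d_k|\le4k$ on $[-2,2]^2$, we also have $\bigl|Y\log|x_i-y|\bigr|\le4K^2/g$, where $y$ is $\pm2$ or $x_j$ with $j\ne i$. By (\ref{dd}), $|\sum_{j\ne i}d_k(x_i,x_j)|\le2g+O(K^4)$, and so
$$\Bigl|Y\log\prod_{j\ne i}|x_i-x_j|\Bigr|\le3K^{4/5}.$$
Consequently, up to time $1$ a trajectory starting in $\mathcal G$ satisfies $|S_j|\le9K^2$ for $1\le j\le2K$ and remains $g^{-10}e^{-3K^{4/5}}$-regular. It stays in a compact subset of $\mathcal U$, so it exists up to time $1$, and it ends in $\mathcal R$.

The time-one map thus sends $\mathcal G\cap\{S=s'\}$ injectively into $\mathcal R\cap\{S=s\}$. By (\ref{divY}), its Jacobian with respect to $P$ is $(1+o(1))\varphi(s)/\varphi(s')$ there. In the coordinates $(S_1,\dots,S_K,a_{K+1},\dots,a_g)$ it translates the first $K$ variables. So its Jacobian from $P_{s'}$ to $P_s$ is the same, which proves (\ref{transport}).
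\end{proof}

\begin{corollary}\label{cor35}
The sum of $w(f)$ over the integral points of all good boxes is at least $(\Theta_{q,K}-o(1))\,q^{g(g+1)/2}$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem31}, the sum is at least
$$(1-o(1))\,q^{g(g+1)/2}J\sum_{a\in\Z^K}P_{s(a)}(\mathcal R).$$
In type I, apply Proposition \ref{prop34} and Lemma \ref{lem32}. In type II, $J=1$ and the last sum is $P(\mathcal R)$, which tends to $1$ because $g$ is fixed and $\Delta\to0$.
\end{proof}

\section{Mean value of $L_f(1)$}\label{Sec4}

In this section $f$ is a uniformly random integral point of a good box, and $\E$ denotes expectation. All estimates are uniform in the box. Put
$$n_k':=\lfloor n_kT^{-22}\rfloor,\qquad H:=\prod_{K<k\le g}n'_k,\qquad\lambda:=\log H,\qquad Z:=T^5 .$$
By (\ref{par}), $\lambda=(1+o(1))T$. By (\ref{Df}), it follows that $D_f\le H^{2+o(1)}$.

\subsection{Roots modulo large primes}

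\begin{proposition}\label{prop41}
Fix $M\ge1$. Let $m\le H$ be coprime to $M$, and either a prime or a product of two distinct primes. Let $\Psi$ be a function of $f$ modulo $M$ and $\psi$ a function on $\Z/m\Z$, both bounded by $1$ in absolute value. Then
$$\E\Bigl[\Psi(f)\sum_{a\in\Z/m\Z,\ f(a)=0}\psi(a)\Bigr]=\E[\Psi(f)]\cdot\frac1m\sum_{a\in\Z/m\Z}\psi(a)+O_M(T^{-4}).$$
\end{proposition}

\begin{proof}
Let $u,u'$ be independent and uniform among the $H$ polynomials $\sum_{k>K}u_k\tau_{g-k}$ with integers $0\le u_k<n'_k$. Put $j:=\lceil T^5\rceil$, and let $v$ be a sum of $j^3$ independent copies of $u-u'$, independent of $f$. The $k$-th coefficient of $Mv$ is $O_M(T^{-7}n_k)$. So the laws of $f$ and $f+Mv$ are within $O_M(gT^{-7})$ in total variation. The quantity being averaged is at most $g^2$ in absolute value, so we may replace $f$ by $f+Mv$. This does not change $\Psi(f)$.

Fix $f$ and $a$. For $\xi\in\Z/m\Z$ put $\Phi(\xi):=|\E\,e^{2\pi i\xi u(a)/m}|^2$. By Fourier inversion,
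\begin{equation}\label{four}
\Bigl|\Pr\bigl(f(a)+Mv(a)=0\bigr)-\frac1m\Bigr|\le\frac1m\sum_{\xi\ne0}\Phi(\xi)^{j^3}.
\end{equation}
The function $(1-\Phi(\xi))^{1/2}$ is subadditive, since it is $2^{-1/2}$ times the $L^2$-norm of $1-e^{2\pi i\xi(u-u')(a)/m}$. Let $\Xi$ be the set where this function is at most $1/(2j)$. Then $\Phi\ge3/4$ on the $j$-fold sumset $j\Xi$.

The mean of $\Phi$ over a subgroup of prime order $\ell$ is the probability that $u(a)\equiv u'(a)\pmod\ell$. This is at most $1/\ell+1/n'_g<3/4$. So $j\Xi$ contains no nontrivial subgroup. As $0\in j\Xi$, its stabilizer is trivial, and Kneser's theorem \cite[Theorem 5.5]{TV06} gives
$$j(|\Xi|-1)\le|j\Xi|\le\frac43\sum_\xi\Phi(\xi).$$
Outside $\Xi$ we have $\Phi^{j^3}\le(1-1/(4j^2))^{j^3-1}\Phi\ll\Phi/j$. Hence the right side of (\ref{four}) is
$$\ll\frac1{jm}\sum_\xi\Phi(\xi)=\frac1j\Pr\bigl(u(a)=u'(a)\bigr).$$

Now sum over $a$. The total error is $O(1/j)$ times the expected number of roots of $u-u'$ modulo $m$. If $d$ is the greatest common divisor of $m$ and the coefficients of $u-u'$, there are at most $g^2d$ roots. For each of the at most four divisors $d$ of $m$, the probability that $d\mid u-u'$ is at most $2/d$. This is clear if $d\le n'_k$ for some $k$, and otherwise the probability is $1/H\le1/d$. The error is therefore $O(g^2/j)=O(T^{-4})$.
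\end{proof}

Taking $M=1$, we obtain for distinct primes with $\ell\ell'\le H$ that
\begin{equation}\label{cov}
\E[(r_\ell-1)(r_{\ell'}-1)]=O(T^{-4}),\qquad\E[b_\ell b_{\ell'}]=\beta_\ell\beta_{\ell'}+O(T^{-4}).
\end{equation}
Call $f$ \emph{typical} if it is irreducible and
\begin{equation}\label{typ}
\Bigl|\sum_{Z<\ell\le X}\frac{r_\ell-1}\ell\Bigr|\le T^{-1/3},\qquad\Bigl|\sum_{Z<\ell\le X}\frac{b_\ell}\ell\Bigr|\le T^{-1/3}\qquad\text{for all }X\le H^{1/2}.
\end{equation}

\begin{corollary}\label{cor42}
The polynomial $f$ is typical with probability $1-O(1/T)$.
\end{corollary}

\begin{proof}
A reducible $f$ has a monic integral factor of degree $d\le g/2$. The factor is determined by the sums of $\tau_1,\dots,\tau_d$ over its roots, so there are at most $\prod_{j\le d}5dq^{j/2}$ candidates. For a multiple of a given candidate, the last $d$ coefficients are determined by the others. So $f$ is reducible with probability at most
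$$\sum_{1\le d\le g/2}\ \prod_{j\le d}\frac{5dq^{j/2}}{n_{g-d+j}}\le\sum_{d\ge1}\bigl(5g\Delta^{-4}q^{-g/4}\bigr)^d\ll\frac1T.$$

By (\ref{cov}), for a given $X$ each sum in (\ref{typ}) has mean square $\ll g^2/Z+T^{-4}\log^2T$. Its absolute value therefore exceeds $T^{-1/2}$ with probability $O(T^{-3}\log^2T)$. Divide $(Z,H^{1/2}]$ into $O(T\log T)$ intervals on each of which $\sum1/\ell\le2/T$. Inside one interval the sums vary by at most $2g/T\ll T^{-1/2}$. A union bound over the endpoints completes the proof.
\end{proof}

\subsection{Contribution of the large primes}

Put $U(f):=\sum_{H^{1/2}<\ell\le H}b_\ell/\ell$. The next result replaces the whole Euler product beyond $Z$ by $1+U(f)$, whose mean is within reach of Proposition \ref{prop41}.

\begin{proposition}\label{prop43}
Uniformly for typical $f$, we have $U(f)=O(1)$ and
$$L_f(1)=(1+U(f)+o(1))\prod_{\ell\le Z}\ \prod_{\m\supset(\ell,f)}\Bigl(1-\frac{\chi(\m)}{N\m}\Bigr)^{-1}.$$
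\end{proposition}

\begin{proof}
Write $s=1+z/\lambda$. A superscript $Z$ will mean that the Euler factors above the primes $\ell\le Z$ are removed. The functions
$$F_f(z):=L^Z(s,E/E^+),\qquad G_f(z):=(s-1)\,\zeta^Z_{E^+}(s)\prod_{\ell\le Z}(1-\ell^{-s})^{-1}$$
are holomorphic for $\re s>0$. Only $O(T)$ primes divide $\disc R_f$, and for $\re s\ge1$ the Euler factor at a prime $\ell>Z$ is $1+O(g/\ell)$. So it suffices to prove that $U(f)=O(1)$ and $F_f(0)=1+U(f)+o(1)$. For the same reason, for $\re z>0$ we have
\begin{equation}\label{logs}
F_f(z)=\exp\Bigl(\sum_{\ell>Z}\frac{b_\ell}{\ell^s}+O(T^{-3})\Bigr),\qquad
G_f(z)=(s-1)\zeta(s)\exp\Bigl(\sum_{\ell>Z}\frac{r_\ell-1}{\ell^s}+O(T^{-3})\Bigr).
\end{equation}
By (\ref{typ}) and partial summation, the primes $\ell\le H^{1/2}$ contribute $O((1+|z|)T^{-1/3})$ to these sums. We record the remaining primes in two sums of point masses on $[\frac12,\infty)$:
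$$\mu_f:=\sum_{\ell>H^{1/2}}\frac{r_\ell}\ell\,\delta_{(\log\ell)/\lambda},\qquad\nu_f:=\sum_{\ell>H^{1/2}}\frac{b_\ell}\ell\,\delta_{(\log\ell)/\lambda}.$$
Then $|\nu_f|\le\mu_f$ and $U(f)=\nu_f([0,1])$.

\medskip\noindent(1) \emph{Bounds on the line $\re z=1$.} For real $1<s\le2$, the Hadamard product gives, as in \cite{Sta74},
$$-\frac{\zeta_{E^+}'}{\zeta_{E^+}}(s)\le\frac1{s-1}+\frac1s+\frac12\log\disc E^+,$$
because the zeros and the gamma factors contribute negatively. For $\ell\nmid\disc R_f$, the number $r_\ell$ counts the primes of $E^+$ of norm $\ell$. The other primes have total $\mu_f$-mass $O(gTH^{-1/2})$. Hence
\begin{equation}\label{tight}
\int e^{-zu}\,d\mu_f(u)\ll\frac1z\qquad(0<z\le1).
\end{equation}
In particular $U(f)=O(1)$, and $G_f(1)\ll1$ by (\ref{logs}).

Let $\re z=1$. Comparing Dirichlet series, we get $|G_f(z)|\le|z|G_f(1)$ and $|F_f(z)|\le\lambda G_f(1)\ll T$. If $|z|\le T^{1/3}$, then $F_f(z)\ll1$ by (\ref{logs}) and (\ref{tight}). So both functions are $O(|z|^3)$ on this line.

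\medskip\noindent(2) \emph{Bounds to the left.} We use Rademacher's convexity bound \cite[Theorems 4 and 5]{Rad59}. Let $L$ be the $L$-function of a primitive ray class character of a field of degree $g$, and let $D$ be the absolute discriminant times the norm of the conductor. If $0<\epsilon\le\frac12$ and $-\epsilon\le\sigma\le1+\epsilon$, then for $s=\sigma+it$,
$$|L(s)|\ll\zeta(1+\epsilon)^g\bigl(D(3+|t|)^g\bigr)^{(1+\epsilon-\sigma)/2}$$
with an absolute constant. For the trivial character there is an extra factor $|1+s|/|1-s|$.

Take $\epsilon=1/T$ and $\sigma=1-\eta$, where $\eta:=1/\log Z$. For both of our functions $D\le D_f\le e^{(2+o(1))\lambda}$. For $\ell\le Z$ we have $\ell^{-\sigma}\le e/\ell$, so the changes of Euler factors cost $(\log Z)^{O(g)}$. Also $(3+|t|)^{g+1}e^{-t^2}\le e^{O(g\log T)}$ and $g\log T=o(\eta\lambda)$. Therefore
$$|F_f(z)e^{(z/\lambda)^2}|,\ |G_f(z)e^{(z/\lambda)^2}|\le e^{(1+o(1))\eta\lambda}\qquad(\re z=-\eta\lambda).$$
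Fix $1<\kappa<2$. The function $F_f(z)e^{(z/\lambda)^2+\kappa z}(z-2)^{-3}$ is eventually bounded on both edges of the strip $-\eta\lambda\le\re z\le1$ by a constant independent of $\kappa$. It tends to $0$ at infinity in the strip. By the maximum principle, the same bound holds throughout the strip. The same is true with $G_f$ in place of $F_f$.

\medskip\noindent(3) \emph{Passage to the limit.} Suppose that $F_f(0)-1-U(f)$ stays away from $0$ along a sequence of typical polynomials. By (\ref{tight}), step (2) and Montel's theorem, we may pass to a subsequence along which $\mu_f\to\mu$ and $\nu_f\to\nu$ vaguely, and $F_f\to F$ and $G_f\to G$ locally uniformly on $\re z<1$. Then $|\nu|\le\mu$. Letting $\kappa\to1$, we get
\begin{equation}\label{type}
|F(z)|,\ |G(z)|\ll|z-2|^3e^{-\re z}\qquad(\re z<1).
\end{equation}
Let $\mu_0$ be the measure $du/u$ on $[\frac12,\infty)$. For a signed measure $\rho$ on $[\frac12,\infty)$ put $\exp^*\rho:=\sum_{k\ge0}\rho^{*k}/k!$, which is a locally finite sum. By (\ref{logs}), (\ref{tight}) and Mertens' theorem, for $0<\re z<1$ we have the absolutely convergent representations
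$$F(z)=\int e^{-zu}\,d(\exp^*\nu)(u),\qquad G(z)=\int e^{-zu}\,d(\exp^*(\mu-\mu_0))(u).$$

Both of these measures are supported in $[0,1]$. To see this, let $\phi$ be smooth with compact support in $(1+c,\infty)$, where $c>0$, and put $\widetilde\phi(z):=\int\phi(u)e^{zu}du$. Then
$$\int\phi\,d(\exp^*\nu)=\frac1{2\pi i}\int_{\re z=1/2}F(z)\widetilde\phi(z)\,dz.$$
For $\re z\le\frac12$ we have $\widetilde\phi(z)\ll_\phi(1+|z|)^{-5}e^{(1+c)\re z}$. Moving the line to the left and using (\ref{type}) shows that the integral vanishes. The same argument applies to $G$.

\medskip\noindent(4) \emph{Positivity.} We claim that $\mu$ has no atoms. A convolution with an atomless measure is atomless. So the atomic part of $\exp^*(\mu-\mu_0)$ is $\exp^*\mu_{\mathrm{at}}$, where $\mu_{\mathrm{at}}$ is the atomic part of $\mu$. Since $\mu_{\mathrm{at}}\ge0$, an atom of $\mu$ at $u\ge\frac12$ would give an atom of $\exp^*(\mu-\mu_0)$ at $3u>1$. This contradicts step (3).

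Hence $\nu$ has no atoms either. For $k\ge2$, the measure $\nu^{*k}$ is atomless and supported in $[1,\infty)$, so it vanishes on $[0,1]$. As $\exp^*\nu$ has compact support, the integral representation of $F$ extends to $z=0$. Therefore
$$\lim F_f(0)=F(0)=(\exp^*\nu)([0,1])=1+\nu([0,1])=1+\lim U(f),$$
where the last equality uses $\mu(\{1\})=0$. This contradicts the choice of the sequence.
\end{proof}

\subsection{Contribution of the small primes}

Fix $y\ge2$ and let $M:=\prod_{\ell\le y}\ell$. Define
$$W_y(f):=\prod_{\m\ni f,\ N\m\le y}\Bigl(1-\frac{\chi(\m)}{N\m}\Bigr)^{-1},$$
except that $W_y(f):=0$ if $p\le y$ and $p\mid f(0)$. This depends only on $f$ modulo $M$ and is $O_y(1)$. Let $\mathfrak S_y(q,g)$ be its mean over all monic polynomials of degree $g$ over $\Z/M\Z$.

\begin{lemma}\label{lem44}
\begin{enumerate}[label=(\alph*)]
\item For all $q$, $g$ and $y$, we have $\mathfrak S_y(q,g)\ge e^{-0.63}$.
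\item If $p\le y$ and $g$ is large in terms of $y$, then
$$\mathfrak S_y(q,g)=\Bigl(1-\frac1p\Bigr)\prod_{N\m\le y}\Bigl(1+\frac{\chi(\m)}{N\m\,(N\m-\chi(\m))}\Bigr).$$
This product converges as $y\to\infty$.
\item We have $\E W_y=\mathfrak S_y(q,g)+o(1)$ and $\E W_y^2\le C+o(1)$, with $C$ independent of $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The mean is a product of local means $\sigma_\ell$ over $\ell\le y$. An ideal $\m$ of norm $\ell^d$ contains $f$ with probability $\ell^{-d}$ if $d\le g$, and never if $d>g$.

Let $\ell\ne p$. By the count of solutions in Section 2.1, $-d\sum_{N\m=\ell^d}\chi(\m)$ is at most $1$ plus the number of elements in proper subfields of $\F_{\ell^d}$. This bound is $\ell+1$ for $d=2$ and at most $\ell^{d-1}$ otherwise. Jensen's inequality and $-\log(1-t)\ge t$ now give
$$\log\sigma_\ell\ge-\sum_{d\ge1}\frac1{d\ell^{d+1}}-\frac1{2\ell^4}.$$
For $\ell=p$, condition on $f(0)\ne0$. Each $a\in\F_p^\times$ is then a root with probability at least $1/p$. Jensen's inequality gives $\sigma_p\ge(1-1/p)^{1-(p-1)/p}=(1-1/p)^{1/p}$, so the same bound holds. Finally,
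$$\sum_\ell\Bigl(\frac1{\ell^2}+\frac1{2\ell^3}+\frac7{6\ell^4}\Bigr)<0.4523+0.0874+0.0899<0.63 .$$

(b) The finite ring $\prod_{N\m\le y}\Z[x]/\m$ is spanned by the first $O_y(1)$ polynomials $\tau_j$. For large $g$, the image of $f$ in it is therefore uniform. The events $f\in\m$ are then independent with probabilities $1/N\m$, which gives the formula. Each factor is $1+\chi(\m)N\m^{-2}+O(N\m^{-3})$. The ideals of norm $\ell$ contribute $\beta_\ell/\ell$ to $\sum\chi(\m)N\m^{-2}$, and all other terms are absolutely summable. Since $\sum_\ell|\beta_\ell|/\ell\le1$, the product converges.

(c) In a box, the coefficients $a_k$ with $k>K$ are jointly asymptotically uniform modulo $M$, by (\ref{par}). In type II these are all the coefficients. In type I they make the image of $f$ in the ring above asymptotically uniform. This gives the first claim. Up to $o(1)$, the second moment is at most
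$$\prod_{N\m\le y}\bigl(1+2\chi(\m)N\m^{-2}+O(N\m^{-3})\bigr)\ \text{ in type I},\qquad\prod_{\ell\le y}\bigl(1+2\beta_\ell/\ell+O_g(\ell^{-2})\bigr)\ \text{ in type II}.$$
Both products are bounded, as in (b).
\end{proof}

Put $L^*(f):=L_f(1)$ if $f$ is admissible, and $L^*(f):=0$ otherwise.

\begin{proposition}\label{prop45}
There are numbers $\delta_y$, tending to $0$ as $y\to\infty$, such that for each fixed $y$,
$$\E L^*(f)\ge\mathfrak S_y(q,g)-\delta_y-o(1).$$
\end{proposition}

\begin{proof}
Let $V(f)$ be the sum of $-\log(1-\chi(\m)/N\m)$ over the ideals $\m\ni f$ with $N\m>y$ and residue characteristic at most $Z$. Then
\begin{equation}\label{V}
V(f)=\sum_{y<\ell\le Z}\frac{b_\ell}\ell+O\Bigl(\sum_{y<\ell\le Z}\frac{r_\ell}{\ell^2}+{\sum_{\m}}'\frac1{N\m}\Bigr),
\end{equation}
where the last sum is over those of the same ideals whose norm is not prime.

Let $\ell\le Z$, and let $Q\in\F_\ell[x]$ be monic of degree $d\le g$. The condition $Q\mid f$ determines the last $\min(d,g-K)\ge0.9d$ coefficients of $f$ modulo $\ell$ in terms of the others. By (\ref{par}), it has probability at most $2\ell^{-0.9d}$. For $d>g$ it never holds. In particular $\E b_\ell^2\le\E r_\ell^2\le4\ell^{0.2}$.

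With (\ref{cov}), the main term of (\ref{V}) therefore has mean square $O(y^{-0.8})+o(1)$. The error term has mean
$$\ll\sum_{\ell>y}\ell^{-1.8}+\sum_{d\ge2,\ \ell^d>y}\ell^{-0.9d}.$$
So $\E|V|\le\varepsilon_y^2+o(1)$ for some positive numbers $\varepsilon_y$ tending to $0$.

Let $\mathcal E$ be the event that $f$ is typical, that $|V(f)|\le\varepsilon_y$, and, if $p>y$, that $p\nmid f(0)$. Its complement has probability at most $\varepsilon_y+1/y+o(1)$. By Proposition \ref{prop43} and the positivity of $L_f(1)$,
$$L^*(f)\ge e^{-\varepsilon_y}\,1_{\mathcal E}\,W_y(f)\,(1+U(f)-o(1)).$$
Proposition \ref{prop41}, with $\Psi$ a multiple of $W_y$, gives
$$\E[W_yU]=\sum_{H^{1/2}<\ell\le H}\frac{\beta_\ell\,\E W_y+O_y(T^{-4})}{\ell}=o(1).$$
Hence $\E[W_y(1+U)]=\mathfrak S_y(q,g)+o(1)$.

It remains to bound the contribution of the complement of $\mathcal E$ to this mean. We always have $U\ll g$, so the polynomials which are not typical contribute $O_y(g/T)=o(1)$ by Corollary \ref{cor42}. For the others $U\ll1$. By the Cauchy--Schwarz inequality and Lemma \ref{lem44}(c), they contribute $O((\varepsilon_y+1/y)^{1/2})+o(1)$. Since $\mathfrak S_y(q,g)\le C^{1/2}+o(1)$, the factor $e^{-\varepsilon_y}$ costs only $O(\varepsilon_y)+o(1)$.
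\end{proof}

\section{Lower bound of $B(q,g)$}\label{Sec5}

Let
$$\Sigma(q,g):=\sum_{f\text{ admissible}}\frac{h(R_f)}{h(R_f^+)}.$$
By Proposition \ref{prop21}, $\Bs(q,g)\ge\Sigma(q,g)$. So the following statement contains Theorem \ref{thm12}.

\begin{theorem}\label{thm51}
\begin{enumerate}[label=(\alph*)]
\item For all but finitely many pairs $(q,g)$, we have $\Sigma(q,g)\ge1.06\,q^{g(g+1)/2}$.
\item For a fixed $q$ and $g\to\infty$, we have $\Sigma(q,g)\ge(C_q-o(1))\,q^{g(g+1)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider a sequence of type I or II, and fix $y$ so large that $\delta_y<\frac12$. By Proposition \ref{prop21}, $\Sigma(q,g)$ is at least the sum of $2w(f)L^*(f)$ over the integral points of the good boxes. On each of these boxes, $w$ is constant up to a factor $1+o(1)$ by Lemma \ref{lem31}. Proposition \ref{prop45} and Corollary \ref{cor35} therefore give
\begin{equation}\label{final}
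\frac{\Sigma(q,g)}{q^{g(g+1)/2}}\ge2\bigl(\mathfrak S_y(q,g)-\delta_y\bigr)\Theta_{q,K}-o(1).
\end{equation}

Every infinite set of pairs $(q,g)$ contains a sequence of type I or II. Along it, let first $T\to\infty$ and then $y\to\infty$. By Lemmas \ref{lem32} and \ref{lem44}(a), the lower limit of the left side of (\ref{final}) is at least $2e^{-0.63}(1-10^{-16})>1.06$. This proves (a).

For a fixed $q$ and $g\to\infty$, we have $\Theta_{q,K}\to\Theta_q$. Inserting Lemma \ref{lem44}(b) in (\ref{final}) and letting $y\to\infty$ proves (b).
\end{proof}

\begin{corollary}\label{cor52}
Suppose that, for some $q$ and $C$, the bound $\Bs(q,g)\le Cq^{g(g+1)/2}$ holds for infinitely many $g$. Then there are infinitely many totally real number fields of class number less than $C$.
\end{corollary}

\begin{proof}
Proposition \ref{prop21} gives $\Bs(q,g)\ge\Sigma(q,g)\min_fh(R_f^+)$, the minimum being over admissible $f$. By Theorem \ref{thm51}(a), for every large $g$ as in the statement, some $R_f^+$ has class number less than $C$. Its Picard group surjects onto the class group of the field $E^+$, which has degree $g$.
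\end{proof}

\end{document}
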